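\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Measures separated by Lipschitz graphs]
{A short proof of the boundedness of singular integrals of measures
separated by Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^*_\nu$ be the maximal singular integral operator given by a measure
$\nu$ and an odd $C^1$ kernel. Chousionis and Mattila proved that
$T^*_\nu:L^p(\nu)\to L^p(\mu)$ is bounded for $1<p<\infty$ when $\mu$ and
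$\nu$ have $(n-1)$-dimensional growth and lie on opposite sides of a
Lipschitz graph in $\Rn$. We prove this by applying one Cotlar inequality
twice. Boundedness on the graph itself is not quoted: we derive it from the
$T(1)$ theorem by a short Fourier computation. The weak type $(1,1)$
estimate and the weak convergence of the truncated operators are also
obtained.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $d=n-1$. For a kernel $K:\Rn\setminus\{0\}\to\R$ and a
signed measure $\omega$ on $\Rn$, set
\begin{equation*}
T^\e\omega(x)=\int_{|x-y|>\e}K(x-y)\,d\omega y,
\qquad T^*\omega(x)=\sup_{\e>0}|T^\e\omega(x)|.
\end{equation*}
When $\omega=g\nu$ we write $T^\e_\nu g$ and $T^*_\nu g$. A growth condition
on $\nu$ is far from enough to make $T^*_\nu$ bounded on $L^2(\nu)$.
Chousionis and Mattila \cite{CM} found that growth conditions do suffice for
boundedness from $L^2(\nu)$ to $L^2(\mu)$ if a Lipschitz graph lies between
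$\mu$ and $\nu$. The purpose of this note is to give a simpler proof of
their theorem. We begin with the classes of measures and kernels involved.

\begin{df}
A Radon measure $\mu$ on $\Rn$, finite or not, belongs to $\Delta$ if there
is a constant $C_\mu$ such that $\mu(B(x,r))\leq C_\mu r^{d}$ for every
closed ball $B(x,r)$.
\end{df}

\begin{df}
A $C^1$ function $K:\Rn\setminus\{0\}\to\R$ belongs to $\mathcal K$ if there
are constants $C_0^K$ and $C_1^K$ such that for $x\neq0$,
\begin{equation*}
K(-x)=-K(x),\qquad |K(x)|\leq C_0^K|x|^{-d},\qquad
|\nabla K(x)|\leq C_1^K|x|^{-n}.
\end{equation*}
\end{df}

For $K\in\mathcal K$ the integral $T^\e\omega(x)$ converges absolutely if
$\omega$ is finite and, by H\"older's inequality, also if $\omega=g\tau$
with $\tau\in\Delta$, $g\in L^p(\tau)$ and $1<p<\infty$. It is right
continuous in $\e$, so suprema over $\e$ are Borel functions of $x$.

Given a Lipschitz function $f:\Rd\to\R$, let $\Gamma$ be its graph and let
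\begin{equation*}
H_f^+=\{(u,s):s>f(u)\},\qquad H_f^-=\{(u,s):s<f(u)\}.
\end{equation*}
The theorem to be proved is the following. Both measures may give mass to
$\Gamma$.

\begin{thm}\label{mthm}
Let $K\in\mathcal K$, let $f:\Rd\to\R$ be Lipschitz, and let
$\mu,\nu\in\Delta$ satisfy $\mu(H_f^-)=\nu(H_f^+)=0$. Then
\begin{equation}\label{strong}
\int(T^*_\nu g)^p\,d\mu\leq C_p\int|g|^p\,d\nu
\quad\text{for }1<p<\infty\text{ and }g\in L^p(\nu),
\end{equation}
and
\begin{equation}\label{weak}
\mu(\{T^*_\nu g>t\})\leq\frac{C_1}{t}\int|g|\,d\nu
\quad\text{for }t>0\text{ and }g\in L^1(\nu).
\end{equation}
The constants depend only on $p$, $n$, $C_\mu$, $C_\nu$, $\Lip(f)$, $C_0^K$
and $C_1^K$.
\end{thm}

The proof of \eqref{strong} in \cite{CM} quotes two theorems: the
boundedness of singular integrals on Lipschitz graphs, and David's theorem
\cite{D1} that one of the two measures may then be replaced by any member of
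$\Delta$. It splits $\mu$ and $\nu$ into parts on and off the graph, and
treats the latter with a non-tangential maximal function and Carleson's
embedding theorem. Chousionis and Tolsa \cite{CT} gave a second proof for
the operators $T^\e_\nu$, based on new Calder\'on--Zygmund decompositions.
It covers Ahlfors--David regular boundaries and the weak type $(1,1)$
estimate, which was not proved in \cite{CM}. It too starts from boundedness
on the boundary and from David's theorem.

We quote neither of these two theorems. Apart from the $5r$-covering lemma
and Marcinkiewicz interpolation, our only tool is the $T(1)$ theorem of
David and Journ\'e \cite{DJ} for Lebesgue measure, together with its
standard consequences for truncated integrals. For the form below see
\cite[Chapter VII, \S3.4 and Chapter I, \S7]{S} or
\cite[Sections 4.2 and 4.3]{G}.

\begin{thm}\label{T1}
Let $k(u,v)=-k(v,u)$ be defined for distinct $u,v\in\Rd$. Suppose that for
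some constant $C$,
\begin{enumerate}
\item $|k(u,v)|\leq C|u-v|^{-d}$,
\item $|k(u,v)-k(u',v)|\leq C|u-u'|\,|u-v|^{-d-1}$ when
$|u-u'|\leq|u-v|/2$,
\item for all $u_0\in\Rd$ and $0<\e<R$,
\begin{equation*}
\int_{|u-u_0|<R}\Big|\int_{\e<|u-v|<R}k(u,v)\,dv\Big|^2du\leq CR^d.
\end{equation*}
\end{enumerate}
Then the operators $g\mapsto\int_{|u-v|>\delta}k(u,v)g(v)\,dv$, $\delta>0$,
are bounded on $L^p(\Rd)$ for $1<p<\infty$ and are of weak type $(1,1)$,
with bounds depending only on $C$, $d$ and $p$.
\end{thm}

Let $\sigma$ be the image of Lebesgue measure under $\gamma(u)=(u,f(u))$. It
is comparable to the surface measure of $\Gamma$. In Section \ref{sgraph} we
deduce the next statement from Theorem \ref{T1}.

\begin{thm}\label{graph}
For $K\in\mathcal K$ the operators $T^\delta_\sigma$ are bounded on
$L^p(\sigma)$ for $1<p<\infty$, and from $L^1(\sigma)$ to
$L^{1,\infty}(\sigma)$, uniformly in $\delta>0$.
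\end{thm}

For the Cauchy kernel this is the theorem of Coifman, McIntosh and Meyer
\cite{CMM}. For smooth odd kernels see \cite{D2}, and for kernels with two
derivatives see \cite{T2}. The proof given here needs only the one
derivative that $\mathcal K$ provides. A reader who takes Theorem
\ref{graph} for granted, as is done in \cite{CM}, will find the whole proof
of \eqref{strong} in Section \ref{sstrong}.

\begin{rem}
The method of Section \ref{sstrong}, a Cotlar inequality followed by
duality, is the one David used for his theorem, see \cite{D1} and
\cite{D2}. Our observation is that the Cotlar inequality does not require
either measure to be regular, provided that a regular set lies between
them. It can therefore be applied a second time, and this finishes the
proof.

The plan of checking the $T(1)$ condition on a graph with Plancherel's
theorem comes from Melnikov and Verdera \cite{MV}, who treated the Cauchy
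kernel. Hern\'andez, Mateu and Prat \cite{HMP} carried it out for the
Calder\'on commutators. Both arguments rest on algebraic identities for
three points. We use instead the familiar fact that Lipschitz functions act
on the Sobolev space $\dot H^{1/2}$. Finite differences and composition
estimates of this kind are applied to similar integrals in work on the
Muskat equation, for instance in \cite{AL}.
\end{rem}

Theorem \ref{mthm} was applied in \cite{CM} to the convergence of the
truncated operators. We recover those results as well, without the theorem
on almost everywhere existence of principal values that is used there. Let
$\mathcal X$ be the linear span of the characteristic functions of closed
balls and of closed rectangles, in any orientation.

\begin{thm}\label{conv}
Let $K\in\mathcal K$ and let $\mu\in\Delta$ be finite. Then the finite
limits
\begin{equation*}
\lim_{\e\to0}\int_{\Rn\setminus H_f^-}T^\e_\mu\chi_{H_f^-}\,d\mu
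\qquad\text{and}\qquad
\lim_{\e\to0}\int(T^\e_\mu g)\,h\,d\mu
\end{equation*}
exist for every Lipschitz function $f:\Rd\to\R$ and all $g,h\in\mathcal X$.
\end{thm}

The constants $C$, and those implicit in $\lesssim$ and $\approx$, depend
only on $n$, the exponents, $\Lip(f)$ and the constants of the kernel and of
the measures in $\Delta$. They never depend on a truncation parameter. For a
ball $B$, the concentric ball with twice the radius is $2B$.

\section{$L^p(\nu)\to L^p(\mu)$ boundedness}\label{sstrong}

Here we derive \eqref{strong} from Theorem \ref{graph}. Put
$\rho(x)=\dist(x,\Gamma)$. The geometry enters through two facts. First,
$\sigma\in\Delta$ and
\begin{equation}\label{reg}
\sigma(B(x,r))\approx r^d\quad\text{for }r>2\rho(x),
\end{equation}
since such a ball contains a ball of radius $r/2$ centered on $\Gamma$.
Second,
\begin{equation}\label{sep}
|x-y|\geq\rho(x)\quad\text{if one of $x,y$ is outside $H_f^+$ and the other
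is outside $H_f^-$,}
\end{equation}
since the segment from $x$ to $y$ then meets $\Gamma$. We call two measures
\emph{separated} if one of them vanishes on $H_f^+$ and the other on
$H_f^-$. Thus $\mu$ and $\nu$ are separated, and so are $\nu$ and $\sigma$.

Let $M\omega(x)=\sup_{r>0}r^{-d}|\omega|(B(x,r))$ and $M_\tau g=M(g\tau)$.
For any $\lambda,\tau\in\Delta$ and $1<p<\infty$ we have the standard
estimates
\begin{equation}\label{max}
\lambda(\{M\omega>t\})\lesssim\|\omega\|/t,\qquad
\|M_\tau g\|_{L^p(\lambda)}\lesssim\|g\|_{L^p(\tau)}.
\end{equation}
Indeed, the $5r$-covering lemma gives disjoint balls $B(x_i,r_i)$ with
$tr_i^d<|\omega|(B(x_i,r_i))$ such that the balls $B(x_i,5r_i)$ cover
$\{M\omega>t\}$. This proves the first estimate. The second follows by
interpolation with $M_\tau g\leq C_\tau\|g\|_{L^\infty(\tau)}$. Also, for
$z\in B=B(x,R)$, the mean value theorem and summation over dyadic annuli
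give
\begin{equation}\label{far}
\int_{\Rn\setminus2B}|K(x-y)-K(z-y)|\,d|\omega|y
\lesssim\int_{\Rn\setminus2B}\frac{R\,d|\omega|y}{|x-y|^n}
\lesssim M\omega(x).
\end{equation}

\begin{lm}\label{cotlar}
Suppose that $|x-y|\geq\rho(x)$ for $|\omega|$ almost all $y$. Let
$0<\delta<\e$, $R=\e+2\rho(x)$ and $B=B(x,R)$. Then for every $z\in B$,
\begin{equation*}
|T^\e\omega(x)|\leq|T^\delta\omega(z)|+|T^\delta(\chi_{2B}\,\omega)(z)|
+CM\omega(x).
\end{equation*}
\end{lm}

\begin{proof}
For $|\omega|$ almost all $y$ outside $B(x,\e)$ we have
$|x-y|\geq\max\{\e,\rho(x)\}\geq R/3$. So the part of $T^\e\omega(x)$ that
comes from $2B$ has modulus at most
$CR^{-d}|\omega|(2B)\lesssim M\omega(x)$. By \eqref{far}, the remaining part
differs by at most $CM\omega(x)$ from
\begin{equation*}
\int_{\Rn\setminus2B}K(z-y)\,d\omega y
=T^\delta\omega(z)-T^\delta(\chi_{2B}\,\omega)(z).
\end{equation*}
The equality holds because $|z-y|>R>\delta$ for $y\notin2B$.
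\end{proof}

\begin{lm}\label{transfer}
Let $\lambda,\tau\in\Delta$ be separated. Suppose that for each $1<p<\infty$
the operators $T^\delta_\tau:L^p(\tau)\to L^p(\sigma)$ are bounded uniformly
in $\delta$. Then $T^*_\tau:L^p(\tau)\to L^p(\lambda)$ is bounded for each
$1<p<\infty$.
\end{lm}

\begin{proof}
Let $g\in L^p(\tau)$ and $q=(1+p)/2$. By \eqref{sep}, Lemma \ref{cotlar}
applies to $\omega=g\tau$ at $\lambda$ almost every $x$. We average its
conclusion over $z\in B$ with respect to $\sigma$, noting that
$\sigma(B)\approx R^d$ by \eqref{reg}. The first term on the right
contributes at most $CM_\sigma(T^\delta_\tau g)(x)$. By H\"older's
inequality and the hypothesis for the exponent $q$, the second contributes
at most
\begin{equation*}
\Big(\frac1{\sigma(B)}\int|T^\delta_\tau(\chi_{2B}\,g)|^q\,d\sigma\Big)^{1/q}
\lesssim\Big(R^{-d}\int_{2B}|g|^q\,d\tau\Big)^{1/q}
\lesssim M_\tau(|g|^q)(x)^{1/q}.
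\end{equation*}
Hence, $\lambda$ almost everywhere,
\begin{equation*}
\sup_{\e>\delta}|T^\e_\tau g|\lesssim
M_\sigma(T^\delta_\tau g)+M_\tau(|g|^q)^{1/q}+M_\tau g.
\end{equation*}
By \eqref{max}, with the exponents $p$ and $p/q$, the $L^p(\lambda)$ norm of
the right side is at most
$C\|T^\delta_\tau g\|_{L^p(\sigma)}+C\|g\|_{L^p(\tau)}
\lesssim\|g\|_{L^p(\tau)}$. Let $\delta\to0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of \eqref{strong}]
By Theorem \ref{graph}, Lemma \ref{transfer} applies with
$(\lambda,\tau)=(\nu,\sigma)$. So the operators
$T^\delta_\sigma:L^p(\sigma)\to L^p(\nu)$ are uniformly bounded for each
$1<p<\infty$. For $g\in L^p(\nu)$ and bounded $h$ with compact support,
Fubini's theorem gives
\begin{equation*}
\int(T^\delta_\nu g)\,h\,d\sigma=-\int g\,(T^\delta_\sigma h)\,d\nu.
\end{equation*}
By duality, the operators $T^\delta_\nu:L^p(\nu)\to L^p(\sigma)$ are
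uniformly bounded for each $1<p<\infty$. Now Lemma \ref{transfer} applies
with $(\lambda,\tau)=(\mu,\nu)$, and its conclusion is \eqref{strong}.
\end{proof}

\section{$L^p(\sigma)\to L^p(\sigma)$ boundedness}\label{sgraph}

This section contains the proof of Theorem \ref{graph}. All functions are
now defined on $\Rd$, and $\|\cdot\|_2$ is the norm of $L^2(\Rd)$. Write
$D_zh(u)=h(u+z)-h(u)$. By rotation and scaling there is a constant
$0<c<\infty$, depending only on $n$, such that
\begin{equation}\label{symbol}
\int_{\Rd}\frac{|e^{iz\cdot\xi}-1|^2}{|z|^n}\,dz=c|\xi|
\quad\text{for }\xi\in\Rd.
\end{equation}
With the unitary Fourier transform, Plancherel's theorem then gives
\begin{equation}\label{half}
c\int|\xi|\,|\widehat h(\xi)|^2\,d\xi=\int\frac{\|D_wh\|_2^2}{|w|^n}\,dw
\quad\text{for }h\in L^2(\Rd).
\end{equation}

\begin{lm}\label{fourier}
Let $A:\Rd\to\R$ be Lipschitz with compact support, let
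$\Omega=\{z\in\Rd:\e<|z|<R\}$ with $0<\e<R$, and let
\begin{equation*}
I(u)=\int_\Omega K(z,D_zA(u))\,dz.
\end{equation*}
Then $\|I\|_2\leq\frac12\,c\,C_1^K\|\nabla A\|_2$.
\end{lm}

\begin{proof}
Put $F_z(u)=K(z,D_zA(u))-K(z,0)$. For $z\in\Omega$ these functions are
uniformly bounded and vanish outside a fixed compact set. As $K$ is odd,
$I=\int_\Omega F_z\,dz$ and $F_{-z}(u)=-F_z(u-z)$. Therefore
\begin{equation*}
2I(u)=\int_\Omega\big(F_z(u)-F_z(u-z)\big)\,dz,\qquad
2\widehat I(\xi)=\int_\Omega(1-e^{-iz\cdot\xi})\widehat{F_z}(\xi)\,dz.
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{symbol},
\begin{equation*}
4|\widehat I(\xi)|^2\leq c|\xi|\int_\Omega|z|^n|\widehat{F_z}(\xi)|^2\,dz.
\end{equation*}
The function $s\mapsto K(z,s)$ has Lipschitz constant at most
$C_1^K|z|^{-n}$, so $|D_wF_z|\leq C_1^K|z|^{-n}|D_wD_zA|$ pointwise.
Integrating in $\xi$ and using \eqref{half}, we get
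\begin{equation*}
4\|I\|_2^2\leq\int_\Omega|z|^n\int\frac{\|D_wF_z\|_2^2}{|w|^n}\,dw\,dz
\leq(C_1^K)^2\iint\frac{\|D_wD_zA\|_2^2}{|w|^n|z|^n}\,dw\,dz.
\end{equation*}
By Plancherel's theorem and \eqref{symbol}, applied in $w$ and in $z$, the
last double integral equals
$c^2\int|\xi|^2|\widehat A(\xi)|^2\,d\xi=c^2\|\nabla A\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Let $L=\Lip(f)$ and $k(u,v)=K(\gamma(u)-\gamma(v))$. This kernel is
antisymmetric. It satisfies (1) and (2) of Theorem \ref{T1} because
$|u-v|\leq|\gamma(u)-\gamma(v)|\leq(1+L)|u-v|$.

To check (3), let $A=(f-f(u_0))\psi$, where $0\leq\psi\leq1$,
$\Lip(\psi)\leq1/R$, $\psi(u)=1$ for $|u-u_0|\leq2R$ and $\psi(u)=0$ for
$|u-u_0|\geq3R$. Then $|\nabla A|\leq4L$ almost everywhere, so
$\|\nabla A\|_2^2\lesssim R^d$. For $|u-u_0|<R$ and $z\in\Omega$ we have
$k(u,u+z)=-K(z,D_zA(u))$. Thus the inner integral in (3) is $-I(u)$, and (3)
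follows from Lemma \ref{fourier}.

Theorem \ref{T1} now gives the required bounds for the truncation
$|u-v|>\delta$, whereas $T^\delta_\sigma$ uses the truncation
$|\gamma(u)-\gamma(v)|>\delta$. The two differ only where
$\delta/(1+L)<|u-v|\leq\delta$. So the difference of the operators is
dominated by convolution with $C\delta^{-d}\chi_{\{|u|\leq\delta\}}$, which
is uniformly bounded on $L^p(\Rd)$ for $1\leq p\leq\infty$.
\end{proof}

\section{$L^1(\nu)\to L^{1,\infty}(\mu)$ boundedness}

The endpoint estimate follows from Lemma \ref{cotlar} once the weak type
bound of Theorem \ref{graph} is extended to measures. That extension is
known, see \cite{T1}. We include a proof in which each point mass is spread
over a nearby piece of $\Gamma$. This is a simple version of a step in the
decompositions of \cite{T1} and \cite{CT}.

\begin{lm}\label{meas}
For every finite signed measure $\omega$ on $\Rn$ and all $\delta,t>0$,
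\begin{equation*}
\sigma(\{|T^\delta\omega|>t\})\lesssim\|\omega\|/t.
\end{equation*}
\end{lm}

\begin{proof}
For $y\in\Rn$ let $r_y=\delta+2\rho(y)$, $B_y=B(y,r_y)$ and
$\varphi_y=\chi_{B_y}/\sigma(B_y)$. By \eqref{reg},
$\sigma(B_y)\approx r_y^d$. Set
\begin{equation*}
e_y(z)=K(z-y)\chi_{\{|z-y|>\delta\}}-T^\delta_\sigma\varphi_y(z).
\end{equation*}
We claim that $\|e_y\|_{L^1(\sigma)}\lesssim1$. For $z\notin2B_y$ the
truncations have no effect, and
$e_y(z)=\int(K(z-y)-K(z-v))\varphi_y(v)\,d\sigma v$. So \eqref{far} and the
oddness of $K$ give
$\int_{\Rn\setminus2B_y}|e_y|\,d\sigma\lesssim M\sigma(y)\lesssim1$. For
$z\in\Gamma$ the first term of $e_y(z)$ vanishes unless
$|z-y|\geq\max\{\delta,\rho(y)\}\geq r_y/3$. Hence, by the Cauchy--Schwarz
inequality and Theorem \ref{graph},
\begin{equation*}
\int_{2B_y}|e_y|\,d\sigma\lesssim r_y^{-d}\sigma(2B_y)
+\sigma(2B_y)^{1/2}\|\varphi_y\|_{L^2(\sigma)}\lesssim1.
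\end{equation*}
This proves the claim.

Now let $h=\int\varphi_y\,d\omega y$, so that
$\|h\|_{L^1(\sigma)}\leq\|\omega\|$. By Fubini's theorem,
\begin{equation*}
T^\delta\omega=T^\delta_\sigma h+\int e_y\,d\omega y.
\end{equation*}
Apply the weak type bound of Theorem \ref{graph} to the first term and
Chebyshev's inequality to the second.
\end{proof}

\begin{proof}[Proof of \eqref{weak}]
Let $\omega=g\nu$, fix $\delta,t>0$, and put $E=\{|T^\delta\omega|>t\}$. Let
$\eta>0$ be a small constant. Suppose that $x\notin H_f^-$ satisfies
\begin{equation*}
M\omega(x)\leq\eta t\quad\text{and}\quad M_\sigma\chi_E(x)\leq\eta.
\end{equation*}
Given $\e>\delta$, take $B=B(x,R)$ as in Lemma \ref{cotlar}. Then
$\sigma(B\cap E)\leq\eta R^d$, and by Lemma \ref{meas},
\begin{equation*}
\sigma(\{|T^\delta(\chi_{2B}\,\omega)|>t\})\lesssim|\omega|(2B)/t
\lesssim\eta R^d.
\end{equation*}
Since $\sigma(B)\approx R^d$, for small enough $\eta$ some $z\in B$ lies in
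neither of these two sets. Lemma \ref{cotlar} at this $z$ gives
$|T^\e\omega(x)|\leq2t+C\eta t\leq3t$, again for small enough $\eta$.
Therefore, by \eqref{max} and Lemma \ref{meas},
\begin{equation*}
\begin{split}
\mu\big(\big\{\sup_{\e>\delta}|T^\e\omega|>3t\big\}\big)
&\leq\mu(\{M\omega>\eta t\})+\mu(\{M_\sigma\chi_E>\eta\})\\
&\lesssim\|\omega\|/t+\sigma(E)\lesssim\|\omega\|/t.
\end{split}
\end{equation*}
Letting $\delta\to0$ completes the proof of Theorem \ref{mthm}.
\end{proof}

\section{Weak convergence in $\mathcal X$}

We turn to Theorem \ref{conv}. For Borel sets $E$ and $F$ put
\begin{equation*}
J_\e(F,E)=\int_FT^\e_\mu\chi_E\,d\mu.
\end{equation*}
By Fubini's theorem $J_\e(F,E)=-J_\e(E,F)$, and so $J_\e(E,E)=0$.

\begin{lm}\label{lim}
Let $U$ be the image of some $H_f^+$ under an isometry of $\Rn$. If
$F\subset U$ and $E\subset\Rn\setminus U$, then $J_\e(F,E)$ has a finite
limit as $\e\to0$.
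\end{lm}

\begin{proof}
The classes $\Delta$ and $\mathcal K$ are invariant under the change of
coordinates, so we may take $U=H_f^+$. As $U$ is open, $T^\e_\mu\chi_E(x)$
is constant for small $\e$ at each $x\in F$. By \eqref{strong} for the
measures $\mu\lfloor F$ and $\mu\lfloor E$, the function $T^*_\mu\chi_E$
belongs to $L^2(\mu\lfloor F)\subset L^1(\mu\lfloor F)$. So the dominated
convergence theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The first integral equals $-J_\e(H_f^-,\Rn\setminus H_f^-)$. It converges by
Lemma \ref{lim}, since $H_f^-$ is a reflection of $H_{-f}^+$.

For the second we argue as in \cite{CM}. The complement of a closed ball or
rectangle $Q$ is a union of $2n$ sets $U$ of the kind in Lemma \ref{lim}.
For a rectangle these are open half spaces. For the unit ball they are the
sets $\{x:|x|>1,\ \pm x_i>n^{-1/2}\}$, which are isometric to $H_f^+$ with
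$f(u)=\max\{1-|u|^2,1/n\}^{1/2}$. Other balls are handled by translation and
dilation. Splitting $F$ into $2n$ disjoint pieces, we see that $J_\e(F,E)$
converges whenever $E\subset Q$ and $F\cap Q=\emptyset$. If $P$ is another
closed ball or rectangle, then
\begin{equation*}
J_\e(P,Q)=J_\e(P\setminus Q,Q)-J_\e(Q\setminus P,P\cap Q).
\end{equation*}
Both terms converge, the first by the property just proved for $Q$ and the
second by the same property for $P$. The theorem follows by bilinearity.
\end{proof}

\end{document}
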